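\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{statem}{}[section]

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Indo}{\operatorname{Ind}_0}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\fr}{bd}
\DeclareMathOperator{\card}{card}
\newcommand{\cc}{\mathfrak{c}}

\title[Cook continua of all dimensions]{Cook continua of all dimensions and a dimension bound for metric Anderson-Choquet continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iterated resolutions, with resolving maps chosen by transfinite induction, yield Cook continua that map atomically onto any given non-degenerate first countable continuum and have the same covering dimension. Hereditarily indecomposable Cook continua are obtained with prescribed covering and inductive dimensions, which answers a question of Krzempek. It is also proved that no metric continuum of finite dimension $\geq4$ is an Anderson-Choquet continuum.
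\end{abstract}

\maketitle

The usual way to make a continuum rigid is to replace many of its points by other continua. Outside the class of metric spaces this is done by means of V.V.~Fedorchuk's resolutions (see the survey \cite{fed}). Here we use them to find which dimensions are compatible with two hereditary kinds of rigidity.

Let $X$ be a continuum with more than one point. It is
\begin{itemize}
\item[---] {\em an Anderson-Choquet continuum} if each embedding of a non-degenerate subcontinuum of $X$ into $X$ is the inclusion;
\item[---] {\em a Cook continuum} if each map from a subcontinuum of $X$ into $X$ is either constant or the inclusion.
\end{itemize}
The metric examples of R.D.~Anderson and G.~Choquet \cite{and}, H.~Cook \cite{cook}, and T.~Ma\'ckowiak \cite{mac} are curves. Results of Ma\'ckowiak and J.~Krzempek bound the dimension of a metric Cook continuum by $2$, and by $1$ in the hereditarily indecomposable case (see the introduction of \cite{krz}).

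Krzempek \cite{krz} constructed non-metrizable, separable, first countable continua of the following kinds: hereditarily indecomposable Anderson-Choquet continua with $\dim=n$ and $\Indo=n+1$, a Cook continuum with $\dim=2$, and chainable Cook continua with $n\leq\ind\leq n+1$. He asked \cite[Question 6.2]{krz} whether there are Cook continua with $\dim\geq3$, and hereditarily indecomposable ones with $\dim\geq2$. Later M.G.~Charalambous and Krzempek \cite{ck2} made the three inductive dimensions equal to a prescribed ordinal $\alpha$. Their examples include hereditarily indecomposable Anderson-Choquet continua with $\dim=n<\alpha$, hereditarily indecomposable Cook continua with $\dim=1$, Cook continua with $\dim=2<\alpha$, and, for countable $\alpha$, chainable hereditarily decomposable Cook continua. As far as we know, both parts of the question have remained open.

We answer both parts in the affirmative, in $\mathsf{ZFC}$. We prove that {\em for every natural number $n\geq1$ and every ordinal $\alpha$ with $n\leq\alpha<\cc^+$, there is a separable, first countable, hereditarily indecomposable Cook continuum with $\dim=n$ and $\ind=\Ind=\Indo=\alpha$.} No other pair of a finite $\dim$ and an ordinal $\ind$ occurs among non-degenerate first countable continua. Moreover, {\em every non-degenerate first countable continuum is an atomic image of a first countable Cook continuum with the same covering dimension.} We also show that the passage to non-metrizable spaces in \cite{krz} was unavoidable: {\em every metric continuum of finite dimension $\geq4$ contains two disjoint, homeomorphic, non-degenerate subcontinua.}

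Sections 1 and 2 contain preliminaries and a description of infinitely iterated resolutions. In Section 3 we choose the resolving maps. The rigidity comes from this choice, whereas in \cite{krz} it comes from metric Cook continua inserted as point-inverses. The examples are constructed in Section 4. Section 5 deals with metric continua and is independent of Sections 2--4.

\section{Preliminaries: continua, maps, and dimensions}

Compact spaces are Hausdorff, maps are continuous, $I=[0,1]$, and $Q$ is the Hilbert cube. A {\em curve} is a metrizable one-dimensional continuum. We write HI and HD for {\em hereditarily indecomposable} and {\em hereditarily decomposable}; thus, any two intersecting subcontinua of an HI continuum are nested. A subcontinuum is {\em terminal} if it is comparable, under inclusion, with each subcontinuum that meets it. A continuum is {\em chainable} iff for each continuous pseudometric and each $\varepsilon>0$ it has a real-valued {\em $\varepsilon$-map}, i.e.\ a map whose point-inverses have diameters $<\varepsilon$.

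A surjective map $f\colon Z\to X$ of compact spaces is
\begin{itemize}
\item[---] {\em monotone} [{\em atomic}] if its point-inverses are continua [terminal continua];
\item[---] {\em ring-like} if, whenever $U$ and $V$ are neighborhoods of $z$ and $fz$, some open $V'$ satisfies $fz\in V'\subset V$ and $f^{-1}\fr V'\subset U$;
\item[---] {\em fully closed} if $fA\cap fB$ is finite for all disjoint closed $A,B\subset Z$.
\end{itemize}

The symbols $\ind$, $\Ind$, and $\Indo$ denote the transfinite inductive dimensions. In particular, $\Indo\emptyset=-1$, and $\Indo Z\leq\alpha$ means that between any two disjoint closed subsets of $Z$ there is a $G_\delta$ partition $L$ with $\Indo L<\alpha$. For compact spaces, $\dim\leq\ind\leq\Ind\leq\Indo$. A first countable compact space has cardinality and weight $\leq\cc$, so its $\ind$, if defined, is less than $\cc^+$ (see \cite[Section 7.1]{eng}).

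\begin{statem}\label{known}
{\bf Proposition} {\rm (\cite[Proposition 1.8 and Theorem 2.12]{krz}).} Let $f$ be a ring-like map from a non-empty compact space $Z$ onto $X$. Then $\dim X\leq\dim Z$. If moreover $f$ is fully closed, $X$ is first countable, $\Indo X$ is finite, and all point-inverses of $f$ have $\Indo=1$, then $\Indo Z=\Indo X+1$.\qed
\end{statem}

Besides the sum, addition, and product theorems, we need two classical facts (see \cite[Section 1.5]{eng}).

\begin{statem}\label{class}
{\bf Proposition.} Let $W$ be a separable metrizable space.
\begin{itemize}
\item[(a)] If $N\subset W$ and $\dim N\leq0$, then between any two disjoint closed subsets of $W$ there is a partition that misses $N$.
\item[(b)] If $\dim W\leq k<\infty$ and $0\leq j\leq k$, then there is an $F_\sigma$-set $L\subset W$ with $\dim L\leq j$ and $\dim(W\setminus L)\leq k-j-1$.\qed
\end{itemize}
\end{statem}

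Let $Y$ be a metric continuum with $1\leq\dim Y=n<\infty$. An $F_\sigma$-set $S\subset Y$ will be called {\em thin} if $\card S=\cc$, $\dim S\leq n-1$, and $\dim(Y\setminus S)\leq0$. To obtain such a set, apply \ref{class}(b) and add a Cantor set. A thin set meets every non-degenerate subcontinuum of $Y$.

We shall consider the following property of a continuum:
\begin{itemize}
\item[$(*)$] no two non-degenerate subcontinua have exactly one common point.
\end{itemize}
HI continua satisfy $(*)$. So do Cook continua, since the union of two such subcontinua would retract onto either of them. Hence, the pseudo-arc (a chainable HI curve) and Ma\'ckowiak's chainable HD Cook curve \cite{mac} both satisfy $(*)$.

\section{Trees of resolutions}

We iterate the resolution of Fedorchuk, A.~Emeryk, and V.A.~Chatyrko \cite{chat} (see \cite[Theorem 3.1]{krz}). Such iterations are well known \cite{fed}, but we need a description in which the underlying set does not depend on the resolving maps.

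A {\em ray} for a continuum $Y\subset Q$ is a map $g\colon(0,1]\to Q$ whose set of cluster values at $0$ is $Y$. It is {\em dense along} a set $D\subset I$ if each point of $Y$ is the limit of $g\tau_k$ for some positive $\tau_k\in D$ tending to $0$. Every ray is dense along each interval $(0,\varepsilon)$.

\begin{statem}\label{ray}
{\bf Lemma.} If $\mathcal D$ is a countable family of subsets of $I$, each accumulating at $0$, then some ray for $Y$ is dense along all members of $\mathcal D$.
\end{statem}

\begin{proof}
We may assume that $\mathcal D\neq\emptyset$. Choose $\tau_1>\tau_2>\dots$ tending to $0$ and $y_k\in Y$ so that, for each $D\in\mathcal D$ and each $y$ in a countable dense subset of $Y$, infinitely many $k$ satisfy $\tau_k\in D$ and $y_k=y$. The $1/k$-neighborhood of $Y$ in $Q$ is pathwise connected. Let $g|[\tau_{k+1},\tau_k]$ be a path in it from $y_{k+1}$ to $y_k$, and let $g$ be constant on $[\tau_1,1]$.
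\end{proof}

\begin{statem}\label{con}
{\bf Construction.} \rm A {\em tree of continua} consists of a set $T$ of finite sequences, called {\em nodes}, and, for each $t\in T$, a non-degenerate continuum $Y_t$ and a set $S_t\subset Y_t$. The nodes are the empty sequence $\emptyset$ and the {\em successors} $ts$, where $t\in T$ and $s\in S_t$. We require that $X=Y_\emptyset$ be first countable, and that $Y_u$ be a curve in $Q$ for $u\neq\emptyset$. We write $t\leq v$ if $t$ is an initial segment of $v$.

Identify $Q$ with $\{0\}\times Q\subset I\times Q$, and let $\lambda\colon I\times Q\to I$ be the projection. For each node $u=ts$, fix a map $r_u$ into $I$ with $r_u^{-1}0=\{s\}$, defined on $X$ if $t=\emptyset$ and on $I\times Q$ otherwise.

Given a ray $g_u$ for each $Y_u$, $u\neq\emptyset$, we form the compact spaces
\[K_\emptyset=X,\qquad K_u=Y_u\cup\{(\tau,g_u\tau)\colon0<\tau\leq1\},\]
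\[Z=\Big\{(k_t)\in\prod_{t\in T}K_t\colon\lambda k_u=r_uk_t\text{ for every node }u=ts\Big\}.\]
Let $\varphi_t\colon Z\to K_t$ be the projection. Put $Z_t=\varphi_t^{-1}Y_t$, $p_t=\varphi_t|Z_t$, and $\pi=p_\emptyset\colon Z\to X$. For $u=ts$, put $\rho_u=r_u\varphi_t$. Then $Z_u=\rho_u^{-1}0=p_t^{-1}s$, and
\begin{equation}\label{off}
\varphi_uz=(\rho_uz,g_u\rho_uz)\quad\text{for }z\in Z\setminus Z_u.
\end{equation}
\end{statem}

The {\em address} of $z\in Z$ is the sequence with $y_0=\pi z$ and $y_{i+1}=p_{y_0\dots y_i}z$, continued as long as $y_0\dots y_i$ is a node. It is either an infinite sequence all of whose finite initial segments are nodes, or a sequence $ty$ with $y\in Y_t\setminus S_t$. By (\ref{off}), each such sequence is the address of exactly one point. In particular, $p_t$ maps $Z_t$ onto $Y_t$, and $p_t^{-1}y$ is a singleton for $y\notin S_t$.

We identify points with their addresses. Then {\em the sets $Z$, $Z_t$ and the functions $p_t$ do not depend on the rays, and $\varphi_t$ depends only on the rays $g_v$ with $v\leq t$.} Formula (\ref{off}) and induction on the length of nodes show that, for any net $(z_i)$,
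\begin{equation}\label{conv}
z_i\to z\quad\text{iff}\quad\varphi_tz_i\to\varphi_tz\text{ for all $t$ with }z\in Z_t.
\end{equation}
There are countably many such $t$, so $Z$ is first countable.

Let $E\ni\emptyset$ be a finite subtree of $T$, i.e.\ a finite subset closed under taking initial segments. Define $M_E\subset\prod_{t\in E}K_t$ by the same equations as $Z$, and let $q_E\colon Z\to M_E$ be the projection. Then $M_E$ is the disjoint union of $F_\sigma$-sets $Y_t^E$, $t\in E$, where $\,(k_v)\mapsto k_t\,$ identifies $Y_t^E$ homeomorphically with $\{y\in Y_t\colon ty\notin E\}$. For $y\in Y_t^E$ we have $q_E^{-1}y=p_t^{-1}y$. We write $S_t^E=S_t\cap Y_t^E$.

If $t\in E$ and $u=ts\notin E$, then
\begin{equation}\label{step}
M_{E\cup\{u\}}=\{(m,k)\in M_E\times K_u\colon r_um_t=\lambda k\},
\end{equation}
and the function $m\mapsto r_um_t$ has exactly one zero. Hence, the projection $M_{E\cup\{u\}}\to M_E$ is monotone. Since $Z$ is the inverse limit of the spaces $M_E$, all $q_E$ and $p_t$ are monotone, and all $Z_t$ are continua. Any two disjoint closed subsets of $Z$ have disjoint images under $q_E$ for all sufficiently large $E$.

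\begin{statem}\label{fill}
{\bf Lemma.} {\rm (a)} An open set $U\subset Z$ that meets $Z_t$ contains a point-inverse of $p_t$.

{\rm (b)} If $F\subset Z$ is closed, $u\neq\emptyset$, and $g_u$ is dense along $\rho_uF$, then $Z_u\subset F$.
\end{statem}

\begin{proof}
(a) Take $z\in U\cap Z_t$. The closed sets $p_v^{-1}p_vz$, where $v\geq t$ and $z\in Z_v$, decrease to $\{z\}$, so $U$ contains one of them. Let $v\geq t$ be a shortest node such that $U$ contains a point-inverse of $p_v$, and suppose that $v=ws\neq t$. The open set $K_v\setminus\varphi_v(Z\setminus U)$ meets $Y_v$, so it contains $(\tau,g_v\tau)$ for arbitrarily small $\tau>0$. As $r_vY_w$ is a non-degenerate interval containing $0$, we can take $\tau=r_vy$ with $y\in Y_w$. Then $p_w^{-1}y\subset U$ by (\ref{off}), contrary to the choice of $v$.

(b) By (\ref{off}), the closed set $\varphi_uF$ contains $Y_u$. Thus, $F$ meets each point-inverse of $p_u$, and (a) applies to $U=Z\setminus F$.
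\end{proof}

\begin{statem}\label{sub}
{\bf Proposition.} {\rm (a)} The map $\pi$ is atomic, ring-like, and fully closed.

{\rm (b)} Each non-degenerate subcontinuum of $Z$ has the form $p_t^{-1}C$, where $C\subset Y_t$ is a non-degenerate continuum. Two intersecting subcontinua of this form with different nodes $t$ are nested.
\end{statem}

\begin{proof}
If a continuum $P$ meets both $Z_u$ and its complement, then $\rho_uP$ contains an interval $(0,\varepsilon)$, and $Z_u\subset P$ by \ref{fill}(b). Thus, every $Z_u$ is terminal, and $\pi$ is atomic.

Let $U\ni z$ and $V\ni x=\pi z$ be open. If $x\notin S_\emptyset$, take an open $V'\ni x$ with $\cl V'\subset V\setminus\pi(Z\setminus U)$. If $x\in S_\emptyset$, let $u=(x)$. By \ref{fill}(b), there are arbitrarily small $\tau>0$ outside $\rho_u(Z\setminus U)$; take $V'=r_u^{-1}[0,\tau)$ for a small one. In both cases $V'\subset V$ and $\pi^{-1}\fr V'\subset U$, so $\pi$ is ring-like. It is fully closed because each projection $M_E\to X$ has only finitely many non-degenerate point-inverses.

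For a non-degenerate continuum $P$, take the longest node $t$ with $P\subset Z_t$. Then $C=p_tP$ is non-degenerate, and $P=p_t^{-1}C$ because the point-inverses of $p_t$ are terminal. If $P$ meets $P'=p_{t'}^{-1}C'$ and $t'\neq t$, then $t$ and $t'$ are comparable, say $ts\leq t'$. Hence, $s\in C$ and $P'\subset Z_{ts}\subset P$.
\end{proof}

\begin{statem}\label{chain}
{\bf Lemma.} Let $M$ be a non-degenerate chainable continuum, $r\colon M\to I$ a map with exactly one zero, and $g$ a ray for a chainable curve $Y$. Put $K=Y\cup\{(\tau,g\tau)\colon0<\tau\leq1\}$. Then the continuum $M'=\{(m,k)\in M\times K\colon rm=\lambda k\}$ is chainable.
\end{statem}

\begin{proof}
It suffices to consider the sum of a continuous pseudometric on $M$ and a metric on $K$. Fix $\varepsilon>0$, and let $h\colon M'\to M$ be the projection.

Take an $\varepsilon/2$-map of $Y$ onto $I$, extend it over $K$, and collapse two short end intervals of $I$. We obtain $e\colon K\to I$ such that $e|Y$ is an $\varepsilon/2$-map and the interiors of $e^{-1}0$ and $e^{-1}1$ meet $Y$. By compactness, there is $\tau_*>0$ such that $e'(m,k)=ek$ is an $\varepsilon$-map on the set $\{rh\leq\tau_*\}$. Choose $\tau_1<\tau_0$ and $\eta>0$ so that both intervals $[\tau_i-\eta,\tau_i+\eta]$ lie in $(0,\tau_*)$ and $e(\tau,g\tau)=i$ on the $i$th of them.

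The map $h$ is a homeomorphism on the compact set $\{rh\geq\tau_1-\eta\}$. Hence, there is a surjection $c\colon M\to I$ such that $ch$ is an $\varepsilon$-map on this set and $r$ varies by less than $\eta$ on each point-inverse of $c$. A partition of unity gives a map $r'\colon I\to\mathbb R$ with $|r'c-r|<\eta$. By marking the successive, alternate visits of $r'$ to $\tau_0$ and $\tau_1$, we get $0=a_0<\dots<a_l=1$ such that $r'a_1,\dots,r'a_{l-1}$ are alternately equal to these two numbers, and on each $[a_{j-1},a_j]$ either $r'\geq\tau_1$ or $r'\leq\tau_0$. Then $e'$ is constant on each set $(ch)^{-1}a_j$, $0<j<l$, with values alternately $0$ and $1$.

Define an $\varepsilon$-map $\psi_j\colon(ch)^{-1}[a_{j-1},a_j]\to[j-1,j]$ as follows. If $r'\geq\tau_1$ on $[a_{j-1},a_j]$, compose $ch$ with the increasing affine map onto $[j-1,j]$. Otherwise, take $j-1+e'$ or $j-e'$. We can make the choices so that $\psi_j=\psi_{j+1}=j$ on the non-empty set $(ch)^{-1}a_j$ for $0<j<l$. Together the $\psi_j$ form a $2\varepsilon$-map of $M'$.
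\end{proof}

\begin{statem}\label{pres}
{\bf Proposition.} For any choice of rays, $\dim Z=\dim X$. If $X$ is separable, so is $Z$. If all $Y_t$, $t\in T$, are HI, or all are HD, or all are chainable, then $Z$ has the same property.
\end{statem}

\begin{proof}
The countable sum theorem gives $\dim M_E\leq\dim X$, whence $\dim Z\leq\dim X$. The reverse inequality follows from \ref{known}. By \ref{fill}(a), any set that $\pi$ maps onto a dense subset of $X$ is dense in $Z$. The assertions on HI and HD follow from \ref{sub}(b) and the monotonicity of $p_t$. If all $Y_t$ are chainable, then so are all $M_E$ by (\ref{step}) and Lemma \ref{chain}, and so is their inverse limit.
\end{proof}

\section{Main tool: the choice of rays}

Destroying unwanted maps one at a time is a classical way to obtain rigid subsets of a fixed space (see J.~de Groot \cite{gr}). In our case the topology of the domain is itself under construction. We use (\ref{conv}), by which countably many rays suffice to secure the convergence of a sequence.

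\begin{statem}\label{main}
{\bf Theorem.} Suppose that a tree of continua has $\card S_t=\cc$ for all $t\neq\emptyset$. For each node $u\neq\emptyset$, let $\mathcal D_u$ be a countable family of subsets of $I$, each accumulating at $0$. Then the rays can be chosen so that each $g_u$ is dense along all members of $\mathcal D_u$, and
\begin{itemize}
\item[(R)] if $F\subset Z$ is closed, $f\colon F\to Z$ is a map, and $Z_t\subset fF$, then $F\cap Z_t\neq\emptyset$.
\end{itemize}
\end{statem}

\begin{proof}
Call a ray at $u$ {\em admissible} if it is dense along all members of $\mathcal D_u$. For $t\neq\emptyset$, fix a countable dense set $\Delta_t\subset Y_t$. The sets $T$ and $Z$ have cardinality $\leq\cc$. Hence, we can list in a sequence of length $\cc$ all pairs $(t,\sigma)$, where $t\neq\emptyset$ is a node and $\sigma\colon\Delta_t\to Z$ is an arbitrary function. At each step we shall fix admissible rays at countably many nodes, so fewer than $\cc$ rays are fixed before any given step.

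Consider the step devoted to $(t,\sigma)$. Choose $s\in S_t\setminus\Delta_t$ such that the ray at $u=ts$ is not yet fixed, and choose $y_k\in\Delta_t$ converging to $s$. Provisionally assign admissible rays to all nodes that have none. This makes $Z$ a first countable compact space, so after passing to a subsequence we have $\sigma y_k\to z$ for some $z\in Z$. Now fix the provisional rays at the nodes $v$ with $z\in Z_v$, and discard the other provisional rays. The functions $\varphi_v$ for these $v$ can no longer change. By (\ref{conv}), {\em $\sigma y_k\to z$ in the final topology.}

If $z\in Z_t$, the step is finished. If $z\notin Z_t$, then $z\notin Z_u$, and the ray at $u$ is still free. Using Lemma \ref{ray}, we fix an admissible $g_u$ that is also dense along $\{r_uy_k\colon k=1,2,\dots\}$. After all the steps, we give the remaining nodes arbitrary admissible rays.

Suppose that (R) fails for $F$, $f$, and $t$. Then $t\neq\emptyset$. Choose $\sigma\colon\Delta_t\to F$ with $f\sigma y\in p_t^{-1}y$ for each $y\in\Delta_t$, and consider the step devoted to $(t,\sigma)$. As $F$ is closed, $z\in F$, and hence $z\notin Z_t$. By (\ref{off}),
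\[\varphi_uf\sigma y_k=(r_uy_k,\,g_ur_uy_k).\]
The left-hand side converges to $\varphi_ufz$, while the right-hand side clusters at every point of the non-degenerate continuum $Y_u$. This is a contradiction.
\end{proof}

\begin{statem}\label{cook}
{\bf Theorem.} Suppose that $Z$ satisfies {\rm (R)}, and for each node $t$,
\begin{itemize}
\item[(a)] $S_t$ meets every non-degenerate subcontinuum of $Y_t$, and
\item[(b)] either $S_t=Y_t$ or $Y_t$ satisfies $(*)$.
\end{itemize}
Then $Z$ is a Cook continuum.
\end{statem}

\begin{proof}
By \ref{sub}(b) and (a), every non-degenerate subcontinuum of $Z$ contains some $Z_u$. By \ref{sub}(b) and (b), $Z$ satisfies $(*)$.

Let $f\colon P\to Z$ be a non-constant map from a subcontinuum $P$, and put $W=\{z\in P\colon fz\neq z\}$. We claim that {\em $f$ is constant on every continuum $A\subset W$.} Indeed, $A$ is a finite union of closed sets $F$ with $F\cap fF=\emptyset$. By (R), $fF$ contains no $Z_u$, so it contains no non-degenerate continuum and $\dim fF\leq0$. By the sum theorem, the continuum $fA$ is zero-dimensional, which proves the claim. In particular, $W\neq P$.

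The rest follows the pattern of \cite[4.4 and 4.5]{krz}. Suppose that $W\neq\emptyset$. For $z\in W$, let $A_z$ be the closure of the union of all continua in $W$ that contain $z$. By the claim, $f$ is constant on the continuum $A_z$. By the boundary bumping theorem, $A_z$ meets the closure of every neighborhood of $P\setminus W$, and so it meets $P\setminus W$. Points of $P\setminus W$ are fixed, whence $A_z\setminus W=\{fz\}$. It follows that $fP=P\setminus W$. The non-degenerate continua $fP$ and $A_z$ thus have exactly one common point, contrary to $(*)$. Therefore, $W=\emptyset$.
\end{proof}

If $S_t$ is uncountable, then $Z_t$ is not metrizable. Indeed, any countably many maps $\varphi_v$ are all constant on some $Z_{ts}$, so they do not separate the points of $Z_t$. Consequently, the Cook continua constructed below have no non-degenerate metrizable subcontinua.

\section{Cook continua with prescribed dimensions}

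Fix a curve $Y\subset Q$ that satisfies $(*)$, and a thin set $S\subset Y$. A tree of continua is {\em ranked} if each node $u\neq\emptyset$ has $Y_u=Y$ and carries an ordinal $\alpha_u$, $1\leq\alpha_u<\cc^+$, subject to these rules:
\begin{itemize}
\item[---] if $\alpha_u=1$, then $S_u=S$ and all successors of $u$ have rank $1$;
\item[---] if $\alpha_u=\beta+1>1$, then $S_u=Y$ and all successors have rank $\beta$ (such a node is called {\em full}\/);
\item[---] if $\alpha_u$ is a limit ordinal, then $S_u=S$ and the ranks of the successors run through all $\beta$ with $1\leq\beta<\alpha_u$.
\end{itemize}
The data $X$, $S_\emptyset$, and the ranks of the nodes of length one can be prescribed arbitrarily. Ranks do not increase along branches.

\begin{statem}\label{up}
{\bf Lemma.} Suppose that in a ranked tree $X$ is metrizable, $\dim X=n<\infty$, and $S_\emptyset$ is thin. Suppose also that one node $(x_0)$ has rank $\alpha\geq n$, and all other nodes of length one have rank $1$. Then $\Indo Z\leq\alpha$ for any choice of rays.
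\end{statem}

\begin{proof}
The spaces $M_E$ are now metrizable. For an ordinal $\beta$, call a closed set $C\subset M_E$ {\em $\beta$-small} if
\begin{itemize}
\item[(i)] $\dim C\leq\beta$ and $\dim(C\cap S_\emptyset^E)<\beta$;
\item[(ii)] $\dim(C\cap Y_t^E)\leq0$ for $t\in E\setminus\{\emptyset\}$;
\item[(iii)] $\alpha_{ts}\leq\beta$ whenever $t\in E$ and $s\in C\cap S_t^E$.
\end{itemize}
The set $X=M_{\{\emptyset\}}$ is $\alpha$-small. So it suffices to prove, by induction on $\beta$, that $F=q_E^{-1}C$ has $\Indo F\leq\beta$ whenever $C$ is $\beta$-small. If $\beta=0$, then $C$ misses all $S_t^E$, and $F$ is homeomorphic to $C$, which has $\dim C\leq0$.

Let $\beta>0$, and let $A,B\subset F$ be disjoint and closed. Take a finite subtree $E'\supset E$ containing $(x_0)$ such that $q_{E'}A\cap q_{E'}B=\emptyset$. Put $C'=q_{E'}F$ and $k=\min\{\beta,n\}$. For $t\in E$, the set $C'\cap Y_t^{E'}$ is a cofinite subset of $C\cap Y_t^E$. If $t\in E'\setminus E$ and $C'$ meets $Y_t^{E'}$, then $\alpha_t\leq\beta$ by (iii). The sum theorem gives $\dim C'\leq k$, and the $F_\sigma$-set $G=C'\cap S_\emptyset^{E'}$ has $\dim G\leq k-1$.

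Let $N$ be the union of the following $F_\sigma$-subsets of $C'$, each of dimension $\leq0$:
\begin{itemize}
\item[---] a set $N_1$ with $\dim(C'\setminus N_1)\leq k-1$, and a set $N_2\subset G$ with $\dim(G\setminus N_2)\leq k-2$, both given by \ref{class}(b);
\item[---] the sets $C'\cap Y_t^{E'}$ for $t\in E\setminus\{\emptyset\}$;
\item[---] the traces on $C'$ of the copies of $S$ in $Y_t^{E'}$ for $t\in E'\setminus E$.
\end{itemize}
Then $\dim N\leq0$, so there is a partition $L$ in $C'$ between $q_{E'}A$ and $q_{E'}B$ that misses $N$. We have $\dim L\leq k-1$ and $\dim(L\cap G)\leq k-2$, and $L$ satisfies (ii) for $E'$.

Suppose that $s\in L\cap S_t^{E'}$. If $t=\emptyset$, then $k\geq2$ and $s\neq x_0$, so $\alpha_{ts}=1\leq k-1$. Otherwise, $t$ is a full node of $E'\setminus E$ with $\alpha_t\leq\beta$, and $\alpha_{ts}$ is the predecessor of $\alpha_t$. Let $\gamma<\beta$ be the largest of $k-1$ and these finitely many predecessors. Then $L$ is $\gamma$-small. Hence, $q_{E'}^{-1}L$ is a $G_\delta$ partition in $F$ between $A$ and $B$ with $\Indo\leq\gamma$.
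\end{proof}

For the lower estimate we force all partitions to contain point-inverses. This device goes back to Fedorchuk and Chatyrko; see \cite[Sections 1 and 2]{krz} and \cite{ck1,ck2}.

\begin{statem}\label{low}
{\bf Lemma.} For every ranked tree there are families $\mathcal D_u$ as in Theorem \ref{main} with the following property: if each $g_u$ is dense along all members of $\mathcal D_u$, then $\ind Z_t\geq\alpha_t$ for all $t\neq\emptyset$.
\end{statem}

\begin{proof}
Let $t$ be full. There are at most $\cc$ pairs $(V_1,V_2)$ of disjoint open subsets of $Y_t$ for which $H=\cl V_1\cap\cl V_2$ is uncountable, and each such $H$ has $\cc$ points. Assign to each pair a point $s\in H$, using different points for different pairs, and put $\mathcal D_{ts}=\{r_{ts}V_1,r_{ts}V_2\}$. Let all other families be empty.

We claim that {\em if $t$ is full, $L\subset Z_t$ is closed, and $Z_t\setminus L$ is disconnected, then $L$ contains some $Z_{ts}$.} Suppose not. Write $Z_t\setminus L=U_1\cup U_2$ with $U_1,U_2$ disjoint, non-empty, and open in $Z_t$. The sets $V_i=Y_t\setminus p_t(Z_t\setminus U_i)$ are open and disjoint, and they are non-empty by \ref{fill}(a). If $O\subset Y_t$ is non-empty and open, then $p_t^{-1}O$ meets some $U_i$, and so $O$ meets $V_i$ by \ref{fill}(a). Thus, $\cl V_1\cup\cl V_2=Y_t$, and $H=\cl V_1\cap\cl V_2\neq\emptyset$.

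There is $s\in H$ such that $g_{ts}$ is dense along both sets $r_{ts}\cl V_i$. For uncountable $H$ this has been arranged. Otherwise, let $s$ be isolated in $H$, put $r=r_{ts}|Y_t$, and take $\varepsilon>0$ with $H\cap r^{-1}(0,\varepsilon)=\emptyset$. If $r\cl V_i$ contained no interval $(0,\delta)$, we could find $y\in V_i$ and $\tau',\tau\notin r\cl V_i$ with $0<\tau'<ry<\tau<\varepsilon$. Then
\[\cl V_i\cap r^{-1}[\tau',\tau]=r^{-1}(\tau',\tau)\setminus\cl V_{3-i}\]
would be a closed-and-open subset of $Y_t$ containing $y$ but not $s$. So both sets $r\cl V_i$ contain such an interval, and $s$ is as required.

Since $p_t\cl U_i\supset\cl V_i$, Lemma \ref{fill}(b) yields $Z_{ts}\subset\cl U_1\cap\cl U_2\subset L$. This contradiction proves the claim.

The inequality $\ind Z_t\geq\alpha_t$ follows by induction on the rank. For rank $1$ it holds because $Z_t$ is a non-degenerate continuum, for limit ranks by the monotonicity of $\ind$, and for full nodes by the claim.
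\end{proof}

\begin{statem}\label{exact}
{\bf Theorem.} Let $X$ be a metric continuum that satisfies $(*)$, and let $1\leq\dim X=n<\infty$ and $n\leq\alpha<\cc^+$. Then $X$ is the image, under an atomic, ring-like, fully closed map, of a non-metrizable, separable, first countable Cook continuum $Z$ with
\[\dim Z=n\quad\text{and}\quad\ind Z=\Ind Z=\Indo Z=\alpha.\]
If $X$ is HI, HD, or chainable, then so is $Z$.
\end{statem}

\begin{proof}
Let $Y$ be the pseudo-arc if $X$ is HI, and Ma\'ckowiak's curve otherwise. Take a ranked tree as in Lemma \ref{up}, and apply Theorem \ref{main} with the families of Lemma \ref{low}. By Theorem \ref{cook}, $Z$ is a Cook continuum. The two lemmas give
\[\alpha\leq\ind Z_{(x_0)}\leq\ind Z\leq\Ind Z\leq\Indo Z\leq\alpha.\]
Propositions \ref{sub} and \ref{pres} give the remaining properties.
\end{proof}

There are metric HI continua of every dimension $n=1,2,\dots,\infty$ (R.H.~Bing \cite{bing}). Taking as $X$ one of the finite-dimensional ones, the pseudo-arc, or Ma\'ckowiak's curve, we obtain

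\begin{statem}\label{range}
{\bf Corollary.} For every natural number $n\geq1$ and every ordinal $\alpha$ with $n\leq\alpha<\cc^+$, there is a separable, first countable HI Cook continuum with $\dim=n$ and $\ind=\Ind=\Indo=\alpha$. For $n=1$ there is a chainable HI example, and also a chainable HD one.\qed
\end{statem}

If the inductive dimensions are not prescribed, the base $X$ need not be metrizable or satisfy $(*)$.

\begin{statem}\label{univ}
{\bf Theorem.} For every non-degenerate first countable continuum $X$, there is a first countable Cook continuum $Z$ with an atomic, ring-like, fully closed map $\pi$ onto $X$ such that
\begin{itemize}
\item[(a)] $\dim Z=\dim X$;
\item[(b)] every point-inverse of $\pi$ has $\Indo=1$, and $\Indo Z=\Indo X+1$ if $\Indo X$ is finite;
\item[(c)] if $X$ is separable, HI, HD, or chainable, then so is $Z$.
\end{itemize}
In particular, there is a separable, first countable HI Cook continuum with $\dim=\infty$.
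\end{statem}

\begin{proof}
Choose $Y$ as in the previous proof. Take the ranked tree with $S_\emptyset=X$ and all ranks equal to $1$, and apply Theorems \ref{main} and \ref{cook} and Propositions \ref{sub} and \ref{pres}. Each $\pi^{-1}x$ is homeomorphic to the continuum of the tree formed by the nodes above $(x)$. Lemma \ref{up} with $n=\alpha=1$ applies to that tree, so $\Indo\pi^{-1}x=1$. Now (b) follows from \ref{known}.
\end{proof}

\section{Homeomorphic subcontinua of metric compacta}

In this section all spaces are metrizable. We find a homeomorphism between subcontinua of $X$ and $Y$ inside the zero set of a generic map $X\times Y\to\mathbb R^m$. General position arguments of this kind are familiar from the study of unstable intersections of compacta (see e.g.\ S.~Spie\.z \cite{sp}).

\begin{statem}\label{common}
{\bf Theorem.} Let $X$ and $Y$ be non-empty metric compacta of dimension $\leq n<\infty$, and let $d=\dim(X\times Y)$ satisfy $2d\geq3n+2$. Suppose that either
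\begin{itemize}
\item[(a)] $d\geq n+3$, or
\item[(b)] all subcontinua of $X$ and $Y$ are indecomposable.
\end{itemize}
Then some non-degenerate subcontinuum of $X$ is homeomorphic to a subcontinuum of $Y$.
\end{statem}

Put $m=d-1$. Then $3n\leq2m\leq4n-2$, and hence $2\leq n<m$. Consider the complete metric space of all maps $F\colon X\times Y\to\mathbb R^m$. A property holds for {\em generic} $F$ if it holds on a dense $G_\delta$-subset of this space. For closed $B\subset Y$, write
\[N_F=F^{-1}0,\qquad C_F(B)=\{x\in X\colon F(x,y)=0\text{ for some }y\in B\}.\]
A map from a compactum of dimension $<m$ to $\mathbb R^m$ can be approximated by maps that omit $0$ (see \cite[Section 1.9]{eng}). By the Tietze and Baire theorems,
\begin{equation}\label{miss}
\text{if $H$ is $\sigma$-compact and $\dim H<m$, then $N_F\cap H=\emptyset$ for generic $F$.}
\end{equation}

\begin{statem}\label{gen}
{\bf Lemma.} Let $B,B'\subset Y$ be disjoint closed sets of dimension $\leq b<m$.
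\begin{itemize}
\item[(a)] If $A\subset X$ is closed and $\dim A\leq a$, then for generic $F$,
\[\dim(A\cap C_F(B))\leq\max\{a+b-m,-1\}.\]
\item[(b)] If the maps $F$ with $\dim C_F(B)\leq c$ are dense, then for generic $F$,
\[\dim(C_F(B)\cap C_F(B'))\leq\max\{c+b-m,-1\}.\]
\end{itemize}
\end{statem}

\begin{proof}
(a) If $a+b<m$, apply (\ref{miss}) to $A\times B$. Otherwise, \ref{class}(b) gives an $F_\sigma$-set $L\subset A$ with $\dim L\leq m-b-1$ and $\dim(A\setminus L)\leq a+b-m$. Apply (\ref{miss}) to $L\times B$.

(b) The compact set $C_F(B)\cap C_F(B')$ depends upper semicontinuously on $F$. So the condition that it be covered by finitely many open subsets of $X$, of mesh $<1/j$ and of a given order, is open in $F$. Hence, the maps that satisfy the inequality form a $G_\delta$-set.

To prove density, approximate a given map by $F_1$ such that $A=C_{F_1}(B)$ has $\dim A\leq c$. Then approximate $F_1$ by a map $F_2$ that satisfies (a) for $A$ and $B'$. Take $w\colon Y\to I$ equal to $0$ on $B$ and to $1$ on $B'$. The map $F=(1-w)F_1+wF_2$ is close to $F_1$, and $C_F(B)\cap C_F(B')=A\cap C_{F_2}(B')$.
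\end{proof}

\begin{proof}[Proof of Theorem \ref{common}]
(I) Since $\dim(X\times Y)=m+1$, there are pairs $(A_i,B_i)$, $i=0,\dots,m$, of disjoint closed subsets of $X\times Y$ such that any partitions between them have a common point. Consider the non-empty open set $\mathcal U$ of maps $F$ whose $i$th coordinate is negative on $A_i$ and positive on $B_i$ for $i=1,\dots,m$. For $F\in\mathcal U$, the set $N_F$ meets every partition between $A_0$ and $B_0$. By \ref{class}(a), $\dim N_F\geq1$, so $N_F$ contains a non-degenerate continuum.

It is now enough to show that, for generic $F$, the projection $p\colon N_F\to X$ is one-to-one on each continuum in $N_F$. By symmetry the same will hold for the projection to $Y$, and we can take $F\in\mathcal U$ with both properties.

(II) Put $D=\{x\in X\colon\card p^{-1}x>1\}$. We show that {\em for generic $F$, $\dim N_F\leq1$, the set $D$ is $\sigma$-compact with $\dim D\leq0$, and the point-inverses of $p$ contain no non-degenerate continua.}

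The first assertion follows from (\ref{miss}) applied to an $F_\sigma$-set of dimension $\leq m-1$ whose complement in $X\times Y$ has dimension $\leq1$. Next, fix a countable base of $Y$ whose members have boundaries of dimension $\leq n-1$, and consider all pairs $V,V'$ of members with disjoint closures. Parts (a), with $A=X$, and (b) of Lemma \ref{gen} together give, for generic $F$,
\[\dim(C_F(B)\cap C_F(B'))\leq\max\{n+2b-2m,-1\}.\]
For $B=\cl V$, $B'=\cl V'$, and $b=n$, the right-hand side is at most $0$. As $D$ is the union of these countably many compact intersections, $\dim D\leq0$. For $B=\fr V$, $B'=\fr V'$, and $b=n-1$, the right-hand side is $-1$. Each non-degenerate continuum in $Y$ meets both $\fr V$ and $\fr V'$ for some pair $V,V'$, and this gives the last assertion.

(III) Assume (b), and let $F$ be as in (II). Suppose that a continuum $R\subset N_F$ contains two different points with the same image under $p$. They lie in disjoint non-degenerate subcontinua $R_1,R_2$ of $R$. The continua $pR_1$ and $pR_2$ are non-degenerate and intersect, so one contains the other. The smaller one lies in $D$, which is impossible. This settles case (b).

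(IV) Assume (a), i.e.\ $m\geq n+2$. We first show that $\dim pN_F\leq1$ for $F$ as in (II). The set $p^{-1}D$ is a countable union of compacta without non-degenerate continua, so $\dim p^{-1}D\leq0$. Add to it a zero-dimensional $F_\sigma$-subset of $N_F$ whose complement has dimension $\leq0$. By \ref{class}(a), $N_F$ has a countable base whose boundaries miss this union. The boundaries therefore have dimension $\leq0$, and $p$ is one-to-one on them.

Let $H$ be the union of the boundaries. Then $\dim(N_F\setminus H)\leq0$, and $\dim(pH\cup D)\leq0$ by the sum theorem. Over $pN_F\setminus(pH\cup D)$ the map $p$ is closed and one-to-one, so this set embeds in $N_F\setminus H$. The addition theorem gives $\dim pN_F\leq1$.

We can now apply Lemma \ref{gen}(b) again to $B=\cl V$ and $B'=\cl V'$, this time with $c=1$ and $b=n$. Since $1+n-m\leq-1$, the set $D$ is empty for generic $F$. This settles case (a).
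\end{proof}

I.~F\'ary \cite{fary} proved that $\dim(X\times X)\geq2n-1$ for every $n$-dimensional metric compactum $X$.

\begin{statem}\label{noac}
{\bf Corollary.} A metric continuum $X$ of finite dimension $n$ contains two disjoint, homeomorphic, non-degenerate subcontinua, and so is not an Anderson-Choquet continuum, in each of the following cases:
\begin{itemize}
\item[(a)] $n\geq4$;
\item[(b)] $n=3$ and $\dim(X\times X)=6$;
\item[(c)] $n=2$, $\dim(X\times X)=4$, and $X$ is HI.
\end{itemize}
\end{statem}

\begin{proof}
In each case $d=\dim(X\times X)$ satisfies $2d\geq3n+2$, and in the first two cases $d\geq n+3$. The diagonal of $X\times X$ has dimension $n<d$. Its complement is a countable union of products $A\times B$ of disjoint closed sets. By the sum theorem, one of these products has dimension $d$, and Theorem \ref{common} applies to $A$ and $B$.
\end{proof}

\section{Remarks and open problems}

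First countability cannot be omitted from Theorem \ref{univ}, because {\em every ring-like, fully closed map $\pi$ from a compact space onto $I^{\omega_1}$ is one-to-one.} Indeed, suppose that two points of $\pi^{-1}x$ have disjoint closed neighborhoods $A$ and $B$. There are open sets $V_k\ni x$, contained in $\{y\colon|y_0-x_0|<1/k\}$, whose boundaries lie alternately in $\pi A$ and $\pi B$. For $y\in\bigcap_kV_k$ and $k\geq3$, the segment through $y$ parallel to the $0$th axis meets $\fr V_k$ within $1/k$ of $y$. Thus, $\pi A\cap\pi B$ contains the infinite set $\bigcap_kV_k$, a contradiction.

As with the examples in \cite{krz}, {\em under $\mathsf{CH}$ the continua of Theorem \ref{exact} can be made perfectly normal.} The argument is Fedorchuk's (cf.\ \cite[Remark 3.2(2)]{krz}). For each $t$, list the points $s_\xi$ of $S_t$ and the closed sets $C_\eta\subset Y_t$ in type $\omega_1$. Add $r_{ts_\xi}C_\eta$ to $\mathcal D_{ts_\xi}$ whenever $\eta\leq\xi$ and $s_\xi$ is a non-isolated point of $C_\eta$. Let $F\subset Z$ be closed. By \ref{fill}(b), each node has only countably many successors $u$ such that $Z_u$ meets both $F$ and $Z\setminus F$. Hence, the set $E$ of all nodes with this property is countable. The set $F$ is the full pre-image of its projection to the metrizable space $\prod_{t\in E}K_t$, so it is a $G_\delta$-set.

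Corollary \ref{noac} does not settle the metric case completely. It leaves the dimensions $2$ and $\infty$, and the three-dimensional continua with five-dimensional squares.

\begin{statem}
{\bf Question.} Is there a metric Anderson-Choquet continuum of dimension $2$, $3$, or $\infty$?
\end{statem}

Our choice of rays depends on convergent sequences, and we do not know how to treat continua that have none.

\begin{statem}
{\bf Question.} Is every Hausdorff continuum a continuous image of a Cook continuum?
\end{statem}

\end{document}
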